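# Decidability and Normalisation for Type Theory with a Proof-Irrelevant Equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dependent type theory with universes, inductive families, quotients and proof-irrelevant propositions. Equality is a proposition, and its eliminator computes whenever the two endpoints are convertible (Werner's rule). For impredicative propositions, as in Lean, this rule is known to destroy normalisation. We prove that conversion and type-checking are nevertheless decidable, and that reduction outside proofs is strongly normalising. For predicative propositions we prove strong normalisation of all terms. This answers two questions of Abel and Coquand. The proofs rest on a PER model in which transport is an η-expansion from one type to another.

## 1. Introduction and Related Work

A proof assistant based on type theory has to decide whether two expressions are convertible. In Lean, and optionally in Agda and Rocq [11], conversion identifies all proofs of a proposition. If equality is such a proposition, its eliminator cannot wait for the proof to become refl, because every proof of a = a is already convertible to refl. Werner [16] proposed to inspect the endpoints instead:

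```
J(A, a, C, c, b, q)  ⟶  c      if a and b are convertible.
```

This is how equality computes in Lean. The rule makes reduction depend on conversion.

Abel and Coquand [3] showed that with impredicative propositions the rule gives proofs without normal form. They listed three open problems. The first concerns the theory without Werner's rule and was solved by Coquand [8]. To our knowledge the other two have remained open:

- With impredicative propositions and Werner's rule, are conversion and type-checking still decidable?
- With predicative propositions, does Werner's rule preserve normalisation?

We answer both positively, for an impredicative calculus λ^Imp and a predicative calculus λ^Pre.

**Main Theorem.** *In both calculi, conversion and type-checking are decidable in every context. In λ^Pre, every well-typed term is strongly normalising. In λ^Imp, every well-typed term is strongly normalising for reduction outside proofs.*

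The last restriction is necessary by [3]. Decidability is lost if accessibility proofs may also be eliminated into types, as Carneiro showed for Lean [6].

The closest positive results concern other equational theories. Gilbert [10] and Coquand [8] omit the elimination of irrelevant equality into types. Abel [1] studies irrelevant equality in a logical framework. Pujet and Tabareau [13, 14] reconcile impredicativity with irrelevant equality by passing to observational type theory, where transport computes on the structure of types. Their algorithms decide a different conversion relation (Section 3.2).

Our starting point is the *normalisation by evaluation* (NbE) of Abel, Coquand and Pagano [4]. They evaluate every proof to a token ⋆, and they perform η-expansion on values, separately from the read-back into syntax. Completeness of NbE then follows from a model of partial equivalence relations (PERs) that involves no typing contexts.

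We add two steps. First, we generalise semantic η-expansion to a total *cast* between any two semantic types. This lets the evaluator compare normal forms before we know what their coincidence means. Second, we use completeness to define the logical predicate for soundness directly on terms modulo conversion.

*Outline.* Section 2 presents the calculi and Section 3 illustrates the difficulties. Section 4 builds the model and proves completeness of NbE. Section 5 proves soundness, and hence decidability of conversion. Section 6 treats strong normalisation and Section 7 type-checking. The longer inductions are in Appendix A.

## 2. The Calculi as Generalised Algebraic Theories

Contexts, explicit substitutions and their laws are those of [4, §2.1]. We write variables by name and leave weakening implicit. We write Δ ≥ Γ if Δ extends Γ on the right. Judgemental equality is the congruence generated by the axioms below, with the usual conversion rule.

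A judgement Γ ⊢ t : A presupposes Γ ⊢ A : s and is indexed by the sort s. We count the presuppositions of a conclusion among the premises of its rule, except for the typing of a sort. This does not change what is derivable.

Products, abstractions and applications are annotated with domain, codomain and their sorts, and variables carry the sort of their type. We usually hide these annotations, and Corollary 5.10 removes them.

### 2.1. The impredicative calculus λ^Imp

*Sorts and functions.* The sorts are P₀, U₁, U₂, …. The subscript is the *level*, and a sort of level n has type Uₙ₊₁. A type is a term whose type is a sort. Types of sort P₀ are *propositions*, and their elements are *proofs*. The annotations of a term show whether it is a proof.

Let A : s and x:A ⊢ B : s′. Then Π(x:A).B has sort P₀ if s′ = P₀. Otherwise it has sort Uₙ, where n is the larger of the two levels. We have abstraction, application, β and η. Any two proofs of the same proposition are equal.

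*Constants.* Every other construct, including each sort, is a constant o with a closed context Θₒ of arguments and a type Θₒ ⊢ Aₒ. We write o(t⃗) for o under the substitution t⃗. There is one copy of each constant for each choice of sorts. Axioms are stated in the context of their variables.

*Equality.*

```
Eq(A : s, a : A, b : A) : P₀              refl(A, a) : Eq(A,a,a)

J(A, a, C : Π(y:A). Eq(A,a,y) → s′, c : C a refl(A,a),
  b : A, q : Eq(A,a,b)) : C b q

J(A, a, C, c, a, q) = c
```

By congruence, the axiom applies whenever the endpoints are judgementally equal.

*Sigma types.* We have Σ(A : s, B : A → s′) : Uₙ for every n at least the levels of s and s′. The constants pair, fst and snd take A and B as arguments and satisfy β and η.

*Inductive families.* A declaration of a family D fixes a context of parameters p⃗ and a sort s. It gives the following data over p⃗, built from earlier constants:

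- an index type I;
- for each constructor, a type Arg and a term x:Arg ⊢ out : I;
- for each recursive argument of that constructor, a type x:Arg ⊢ Pos and a term x:Arg, y:Pos ⊢ in : I.

Unless s = P₀, the sorts of Arg and Pos have level at most that of s. The typings of these data are premises of the rules for the new constants.

There are finitely many constructors and recursive arguments, possibly none. We display one of each, here and in the proofs; the others are treated identically.

```
D(p⃗, i : I) : s
con(p⃗, x : Arg, f : Π(y:Pos). D(p⃗,in)) : D(p⃗,out)
rec(p⃗, C : Π(i:I). D(p⃗,i) → s′,
    b : Π x f. (Π y. C in (f y)) → C out con(p⃗,x,f),
    i : I, z : D(p⃗,i)) : C i z

rec(p⃗, C, b, out, con(p⃗,x,f)) = b x f (λy. rec(p⃗, C, b, in, f y))
```

If s is a sort of propositions, then s′ must be one too. Telescopes are encoded with Σ, and an absent component with a true proposition.

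*Quotients.* For A : Uₙ and a proposition-valued relation Q on A, we have Quot(A,Q) : Uₙ and mk(A,Q,a). The eliminator lift(A,Q,B,f,h,z) : B takes f : A → B and a proof h that f respects Q. It satisfies lift(A,Q,B,f,h,mk(A,Q,a)) = f a.

From now on we regard Quot as a family with no index and one non-recursive constructor. Then lift is its rec, with constant motive B and an extra proof argument.

*Axioms.* Contexts are arbitrary. Constants without computation rules can therefore be treated as variables. Examples are propositional extensionality, choice, the quotient axioms and the elimination of falsity into types.

### 2.2. The predicative calculus λ^Pre

The sorts are Pₙ and Uₙ for all n ≥ 0, and the types of any sort Pₙ are propositions. A product has the letter of its codomain and the larger of the two levels. The proposition Eq(A,a,b) has the level of A. The bound on Arg and Pos applies to all families. Everything else is unchanged, and statements concern both calculi unless we say otherwise.

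A term is *plain* if it is built from variables, Π, λ, application and the forms o(t⃗). Propagating substitutions turns every well-typed term into an equal plain term.

## 3. Examples

### 3.1. A proof without normal form

This example is from [3]. In λ^Imp let ⊥ = Π(A:P₀).A and ⊤ = ⊥ → ⊥. Assume h : Π(A B:P₀). Eq(P₀,A,B), and put

```
dup = λz. z ⊤ z : ⊤          ω = λA. J(P₀, ⊤, λX q. X, dup, A, h ⊤ A) : ⊥.
```

Then dup ω reduces to itself in three steps. Our algorithm evaluates it to ⋆ without inspecting it.

### 3.2. Conversion is needed during evaluation

Consider T = J(ℕ, m, λy q. U₁, ℕ → ℕ, n, q). If m and n are convertible, T is a function type. If they are distinct variables, T is neutral. So we must compare m and n before we can η-expand a variable of type T. In the observational theory [14], transport along a constant family is the identity, so T would be a function type in both cases.

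### 3.3. The obstacle

The obvious evaluator returns c when a and b have the same normal form. To justify this in a PER model, we need c to lie in the PER of C b, while we only know that it lies in the PER of C a. Nothing in the definition of the model makes values with the same normal form related, since read-back tests a function on a single fresh variable. We shall therefore η-expand c *from* C a *to* C b.

## 4. Semantics

### 4.1. Values and read-back

*Values* are finite trees built from atoms x₀, x₁, …, the token ⋆, tuples, the tags introduced below, and closures.

The equations of this section form one call-by-value program. As in [2], an abstraction d ↦ … stands for a closure, which records its position in the program and the values of its free variables. The application f·d runs the closure f, and ⋆·d = ⋆. All operations are thus partial computable functions. For a PER 𝒜, the statement d = d′ ∈ 𝒜 includes that both sides are defined.

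A *code* is an atom, ⋆, or op(v⃗). Here op is Π, λ, app or a constant, together with its sorts, and the arguments are codes or, in binding positions, closures. A *skeleton* is an expression of the same form with binders x.K in place of closures. We write ≡ for identity of skeletons up to renaming of bound atoms.

**Definition 4.1 (Read-back).**

```
R x = x      R ⋆ = ⋆      R op(v⃗) = op(R v⃗)      R φ = x. R(φ·x)
```

In the last clause, x is the first atom not occurring in the closure φ.

**Lemma 4.2.** *The free atoms of the result of any operation occur in its arguments. In the clause for R φ, any atom not occurring in φ may be used.*

*Proof.* By induction on runs of the program. See A.1. ∎

Put v = v′ ∈ 𝒩 if R v ≡ R v′. This PER contains the atoms and ⋆, and is closed under the operators. By Lemma 4.2, two closures are related if their results on every atom are.

An *annotation* σ is a list of codes and closures, tagged with a type former and its sorts. We extend 𝒩 componentwise to annotations with the same tag.

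### 4.2. A PER model

The value of a type is a pair ⟨v, X⟩. Its *code* v is already η-expanded, and its *shape* X determines its elements. We write code and sh for the two projections. Storing the normal form in the semantic type follows [8].

**Definition 4.3 (Shapes).** By induction on n we define a PER 𝒮ₙ of shapes, together with a PER [X] for each shape, by induction–recursion [9].

1. Base ∈ 𝒮ₙ. The PER [Base] relates Ne v and Ne v′ when v = v′ ∈ 𝒩.

2. Sort s ∈ 𝒮ₙ if s has level m < n. The PER [Sort s] relates ⟨v,X⟩ and ⟨v′,X′⟩ when v = v′ ∈ 𝒩 and X = X′ ∈ 𝒮ₘ. If s is a sort of propositions, X must also have the form Prf Z.

3. Prf Z = Prf Z′ ∈ 𝒮ₙ if Z = Z′ ∈ 𝒮ₙ. We put [Prf Z] = {(⋆,⋆)}.

4. Suppose σ = σ′ ∈ 𝒩, X = X′ ∈ 𝒮ₙ, and F·d = F′·d′ ∈ 𝒮ₙ for all d = d′ ∈ [X]. Then T(σ,X,F) = T(σ′,X′,F′) ∈ 𝒮ₙ for each tag T among Fun, Sum and Ind.
   - [Fun(σ,X,F)] relates f and f′ when f·d = f′·d′ ∈ [F·d] for all d = d′ ∈ [X].
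   - [Sum(σ,X,F)] relates (a,b) and (a′,b′) when a = a′ ∈ [X] and b = b′ ∈ [F·a].
   - For Z = Ind(σ,X,F), the relation [Z] is generated inductively. It contains [Base]. It relates Con(a,f) and Con(a′,f′) when a = a′ ∈ [X] and f·e = f′·e′ ∈ [Z] for all e = e′ ∈ [F·a].

For Ind there is one X for each constructor, and one F for each recursive argument, of the family named in σ. Indices do not appear in shapes.

The 𝒮ₙ form an increasing chain, whose union we call 𝒮. Say that Z precedes Prf Z, that X and the F·d for d ∈ [X] precede T(σ,X,F), and that all of 𝒮ₘ precedes Sort s for s of level m. By construction this order is well-founded, so every shape has an ordinal *rank*. Induction on the generation of 𝒮ₙ shows that all these relations are PERs, and that related shapes have the same rank and the same PER.

### 4.3. η-Expansion and casts in the model

**Definition 4.4 (Reflection and reification).** For Z = Ind(σ,X,F), put

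```
↑[Base] v = ↑[Z] v = Ne v         ↓[Base] (Ne v) = ↓[Z] (Ne v) = v
↑[Prf Y] v = ⋆                    ↓[Prf Y] d = ⋆
↑[Sort Uₙ] v = ⟨v, Base⟩          ↓[Sort s] ⟨v, Y⟩ = v
↑[Sort Pₙ] v = ⟨v, Prf Base⟩

↑[Fun(σ,X,F)] v     = d ↦ ↑[F·d] app(σ, v, ↓[X] d)
↓[Fun(σ,X,F)] f     = λ(σ, w ↦ ↓[F·↑[X]w] (f·↑[X]w))
↑[Sum(σ,X,F)] v     = (a, ↑[F·a] snd(σ,v))     where a = ↑[X] fst(σ,v)
↓[Sum(σ,X,F)] (a,b) = pair(σ, ↓[X] a, ↓[F·a] b)
↓[Z] Con(a,f)       = con(σ, ↓[X] a, w ↦ ↓[Z] (f·↑[F·a]w))
```

**Lemma 4.5.** *Let X = X′ ∈ 𝒮.*

1. *If v = v′ ∈ 𝒩, then ↑[X]v = ↑[X′]v′ ∈ [X].*
2. *If d = d′ ∈ [X], then ↓[X]d = ↓[X′]d′ ∈ 𝒩.*

*Proof.* By induction on the rank. See A.2. ∎

The next operation takes a value apart at one shape and rebuilds it at another. Its structural clauses are those of observational coercion [5]. It needs no equality proof and has no counterpart in the syntax.

**Definition 4.6 (Cast).** Let Z = Ind(σ,X,F) and W = Ind(τ,Y,G) name the same family.

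```
cast(Fun(σ,X,F), Fun(τ,Y,G), f) = e ↦ cast(F·d, G·e, f·d)
                                        where d = cast(Y,X,e)
cast(Sum(σ,X,F), Sum(τ,Y,G), (a,b)) = (a₁, cast(F·a, G·a₁, b))
cast(Z, W, Con(a,f)) = Con(a₁, e ↦ cast(Z, W, f·cast(G·a₁, F·a, e)))
                                        where a₁ = cast(X,Y,a) in both clauses
cast(Z, W, Ne v) = Ne v
cast(Base, Base, d) = d          cast(Sort s, Sort s, d) = d
cast(X, Y, d) = ↑[Y] ⋆           for all other pairs of shapes
```

**Lemma 4.7 (Cast).** *Let X = X′ ∈ 𝒮, Y = Y′ ∈ 𝒮 and d = d′ ∈ [X].*

1. *cast(X,Y,d) = cast(X′,Y′,d′) ∈ [Y].*
2. *If moreover X = Y ∈ 𝒮, then cast(X,Y,d) = d′ ∈ [Y].*

*Proof.* By induction on the larger of the two ranks. See A.3. ∎

### 4.4. Evaluation

When evaluating a type, let ty(v,Z) be ⟨v,Z⟩ if the type is not a proposition. For a proposition, let it be ⟨v, Prf Z⟩ in λ^Pre and ⟨v, Prf Base⟩ in λ^Imp. This is the only place where the two evaluators differ.

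**Definition 4.8 (Evaluation).** If t is a proof, then ⟦t⟧ρ = ⋆. The remaining clauses apply to terms that are not proofs. Variables are looked up, substitutions evaluate to environments as in [4], and ⟦tδ⟧ρ = ⟦t⟧(⟦δ⟧ρ). Further,

```
⟦λx.t⟧ρ = d ↦ ⟦t⟧(ρ,d)              ⟦t u⟧ρ = ⟦t⟧ρ · ⟦u⟧ρ

⟦Π(x:A).B⟧ρ = ty(Π(σ), Fun(σ, X, d ↦ sh ⟦B⟧(ρ,d)))
    where X = sh ⟦A⟧ρ  and  σ = (code ⟦A⟧ρ, w ↦ code ⟦B⟧(ρ, ↑[X]w)).
```

A constant o is evaluated in an environment θ for Θₒ. We name the entries of θ like the arguments of o, and write π for the parameters of a family. The list ↓θ is obtained by reifying each entry at the shape of its declared type, evaluated in the preceding entries.

```
⟦s⟧θ   = ⟨s, Sort s⟩
⟦Eq⟧θ  = ⟨Eq(↓θ), Prf Base⟩
⟦Σ⟧θ   = ⟨Σ(↓θ), Sum(↓θ, sh A, d ↦ sh(B·d))⟩
⟦D⟧θ   = ty(D(↓θ), Ind(↓π, sh ⟦Arg⟧π, a ↦ sh ⟦Pos⟧(π,a)))
⟦con⟧(π,a,f) = Con(a,f)
```

The constants pair, fst and snd are interpreted by pairing and projection. For θ = (π,C,b,i,z) and Y = sh(C·i·z),

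```
⟦rec⟧θ = ↑[Y] rec(↓θ)                           if z = Ne v,
⟦rec⟧θ = cast(sh(C·⟦out⟧(π,a)·z), Y, b·a·f·h)   if z = Con(a,f),
             where h = e ↦ ⟦rec⟧(π, C, b, ⟦in⟧(π,a,e), f·e).
```

For θ = (A,a,C,c,b,⋆), X = sh A and Y = sh(C·b·⋆),

```
⟦J⟧θ = cast(sh(C·a·⋆), Y, c)      if R ↓[X]a ≡ R ↓[X]b,
⟦J⟧θ = ↑[Y] J(↓θ)                 otherwise.
```

The PER [Γ] relates environments entry by entry. A judgement Γ ⊢ t = t′ : A of sort s is *valid* if the types of Γ are valid and, for all ρ = ρ′ ∈ [Γ],

```
⟦A⟧ρ = ⟦A⟧ρ′ ∈ [Sort s]      and      ⟦t⟧ρ = ⟦t′⟧ρ′ ∈ [sh ⟦A⟧ρ].
```

Typing is the case where t′ is t. Validity for substitutions is defined in the same way.

**Theorem 4.9 (Validity).** *Every derivable judgement is valid.*

*Proof.* By induction on derivations. We treat J here; for the other rules see A.4.

Let θ = θ′ be related arguments. By Lemma 4.5 the comparison terminates, and it has the same outcome for θ and θ′. If it succeeds, the results are related by Lemma 4.7(1). If it fails, they are related by Lemma 4.5. In the axiom for J the two endpoints are the same value. So the comparison succeeds, and the result is related to c by Lemma 4.7(2). ∎

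**Definition 4.10 (Normalisation function).** Identify the variables of Γ with x₀, x₁, … in order. The environment ρ(Γ) is empty for the empty context, and

```
ρ(Γ, x:A) = (ρ(Γ), ↑[sh ⟦A⟧ρ(Γ)] x).
```

For Γ ⊢ t : A put val t = ⟦t⟧ρ(Γ), sh A = sh(val A), and nbe(t) = R ↓[sh A] (val t).

**Corollary 4.11 (Completeness of NbE).** *The function nbe is computable and total on well-typed terms. Equal terms have related values and identical nbe. Equal types have related shapes. Extending the context changes neither val t nor nbe(t).*

*Proof.* By induction on Γ we have ρ(Γ) ∈ [Γ]. Apply Theorem 4.9 and Lemma 4.5. For the last claim, ρ(Δ) extends ρ(Γ) when Δ ≥ Γ. ∎

## 5. Correctness of NbE

We now prove that terms with the same nbe are equal. Since nbe discards proofs, we first relate skeletons to terms.

### 5.1. Skeletons

The relation K ⊑ u between skeletons and plain terms is generated by four clauses:

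- ⋆ ⊑ u if u is a proof;
- x ⊑ x;
- op(K⃗) ⊑ op(u⃗) if this holds argument by argument, annotations included;
- con(K⃗, K₁, y.K₂) ⊑ con(p⃗, a, λy.t) if K⃗ ⊑ p⃗, K₁ ⊑ a and K₂ ⊑ t, where λ carries the annotations that the declaration prescribes for p⃗ and a.

**Lemma 5.1.** *Let Γ ⊢ u, u′ : A have a common skeleton K. Then Γ ⊢ u = u′ : A. If K begins with an operator, the corresponding arguments of u and u′ are equal.*

*Proof.* By induction on K. For ⋆ use proof irrelevance, and for a variable use reflexivity.

Otherwise the arguments of both terms satisfy the premises of the same typing rule. The context and type of each argument are determined by the earlier arguments. This also holds for the body t in the last clause. Going from left to right, conversion and the induction hypothesis make the arguments equal. We conclude by congruence. ∎

**Definition 5.2.** For Γ ⊢ t : A, write t ▷ v if R v ⊑ u for some u with Γ ⊢ t = u : A. A *presentation* of t is such a u with nbe(t) ⊑ u. The term t is *faithful* if it has a presentation, that is, if t ▷ ↓[sh A] (val t).

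The relation ▷ respects judgemental equality, 𝒩 and weakening. By congruence it is closed under the operators.

By Corollary 4.11, equal terms have the same presentations. By Lemma 5.1, the arguments of a presentation are unique up to equality, and

> (∗) faithful terms of the same type with the same nbe are equal.

### 5.2. The logical predicate

We define reducible types A, and reducible terms of those types, by recursion on the rank of sh A, in all contexts at once. Call (A, x.B) a *reducible family* in Γ if A is reducible and B[u] is reducible for every Δ ≥ Γ and every reducible Δ ⊢ u : A.

**Definition 5.3 (Reducibility).** A proposition is reducible if it is faithful, and then all its proofs are reducible. Any other type A in Γ is reducible if it is faithful and one of the following cases holds.

1. sh A = Base. Then t : A is reducible if it is faithful.

2. A is presented by a sort. Then t : A is reducible if it is a reducible type of that sort.

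3. A is presented by Π(x:A₁).B, and (A₁, x.B) is a reducible family. Then t is reducible if t u is reducible for all Δ ≥ Γ and all reducible Δ ⊢ u : A₁.

4. A is presented by Σ(A₁,B), and (A₁, x. B x) is a reducible family. Then t is reducible if its two projections are.

5. A is presented by D(p⃗,i), and (Arg, x.Pos), instantiated at p⃗, is a reducible family. Then t is reducible if (Γ,i,t) ∈ M. Here M is the least set of triples (Δ,j,t), with Δ ≥ Γ and Δ ⊢ t : D(p⃗,j), that contains a triple whenever
   - (ne) t is faithful and val t has the form Ne v; or
   - (con) j = out[a] and t = con(p⃗,a,f), where a is reducible and (Δ′, in[a,u], f u) ∈ M for all Δ′ ≥ Δ and all reducible Δ′ ⊢ u : Pos[a].

The recursion is well-founded because of completeness. Indeed, sh A is related to the shape of its presentation. By Definition 4.8, that shape is preceded by the shapes of the component types in cases 3–5, and by sh t in case 2. For the same reason the cases exclude each other.

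Every clause respects judgemental equality. So the definition does not depend on the presentation chosen, and *reducibility is invariant under equality of types and of terms*.

Reducibility is also stable under weakening, by induction on the rank. Presentations weaken, and each remaining condition either quantifies over all extensions or concerns a smaller rank.

**Lemma 5.4.** *Let A be reducible and Γ ⊢ t : A.*

1. *If t is reducible, then t is faithful.*
2. *If t ▷ v and val t = ↑[sh A]v ∈ [sh A], then t is reducible. In particular, variables of type A are reducible.*

*Proof.* By induction on the rank. See A.5. ∎

**Lemma 5.5.** *If (A, x.B) is a reducible family, then Π(x:A).B is reducible. A term of this type is reducible exactly when it maps reducible arguments, in all extensions, to reducible results.*

*Proof.* The variable x is reducible, so both A and B are faithful. Their presentations give a presentation of the product. If the product is a proposition, both sides of the equivalence hold by definition. Otherwise case 3 applies. ∎

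A substitution is reducible if all its components are. By Lemma 5.4(1), a reducible list t⃗ of arguments for a constant o satisfies

> (∗∗) o(t⃗) ▷ o(↓θ), where θ = val t⃗.

**Theorem 5.6 (Fundamental theorem).** *Let δ be a reducible substitution for Γ. If Γ ⊢ t : A, then Aδ and tδ are reducible. If Γ ⊢ γ : Θ, then γδ is reducible.*

*Proof.* By induction on typing derivations. Equality premises need no induction hypothesis, since reducibility respects equality. We treat J here; for the other rules see A.6.

Let t = J(A,a,C,c,b,q) have reducible arguments, and suppose it is not a proof. Its type is reducible by the induction hypothesis for the presupposition. The evaluation of t compares nbe(a) with nbe(b).

Suppose they agree. The terms a and b are faithful, so a = b by (∗). Hence t = c, and t is reducible because c is.

Suppose they differ. Then val t is the reflection of J(↓θ), and t ▷ J(↓θ) by (∗∗). So t is reducible by Lemma 5.4(2). ∎

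### 5.3. Main results

**Corollary 5.7 (Soundness of NbE).** *Every well-typed term is reducible, and hence faithful.*

*Proof.* The identity substitution is reducible, by induction on the context using Theorem 5.6 and Lemma 5.4(2). Apply Theorem 5.6 to it. ∎

**Theorem 5.8 (Decidability of conversion).** *Let Γ ⊢ t, t′ : A. Then Γ ⊢ t = t′ : A if and only if nbe(t) ≡ nbe(t′).*

*Proof.* Combine Corollaries 4.11 and 5.7 with (∗). ∎

**Corollary 5.9.**

1. *If two equal types begin with type formers (a sort, Π, Eq, Σ or D), then the formers coincide and their arguments are equal.*
2. *Terms of the same type in Γ that are equal in some Δ ≥ Γ are equal in Γ.*

*Proof.* (1) The presentations of the arguments give a presentation of each type. These two presentations have the same skeleton, so Lemma 5.1 applies. (2) Extending the context does not change nbe. ∎

A *bare* term is built from x, Π(x:A).B, λ(x:A).t, t u and o(t⃗), with no further annotations. The bare calculus has the same rules, with annotations erased and ordinary substitution. The following argument is in the style of Streicher [15].

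**Corollary 5.10 (Erasing annotations).** *Two well-typed plain terms in Γ with the same erasure have equal types, of the same sort, and are equal. A bare judgement is derivable exactly when it is the erasure of a derivable judgement.*

*Proof.* The first claim is proved by induction on the bare term. The sorts on a product and the annotations of an application agree by the induction hypothesis and Corollary 5.9(1). The codomain of an abstraction is the type of its body. Congruence finishes each case.

Executing substitutions and erasing annotations maps derivations to bare derivations. Conversely, we annotate a bare derivation rule by rule. Whenever a context or term is annotated twice, the two versions are equal by the first claim. Conversion then makes the annotated rule applicable. ∎

## 6. Strong Normalisation

In this section terms are bare and well-typed. The *redexes* are:

- an abstraction applied to an argument;
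- a projection of a pair;
- rec with a constructor as its last argument;
- J(A,a,C,c,b,q), where a = b : A is derivable in the context of the occurrence.

They contract as in Section 2. In λ^Pre any redex may be contracted. In λ^Imp we contract only redexes that are neither proofs nor contained in a proof.

By Corollary 5.9(1), a term is equal to its reducts. Reduction steps are preserved by substitution. A term has the same reducts in every extension of its context: apply Corollary 5.9(2) to the endpoints of J, abstracted over the local variables.

**Theorem 6.1.** *In both calculi, every well-typed term is strongly normalising.*

*Proof.* Every type now has an ordinal rank that is invariant under conversion, and its decomposition is unique. In λ^Pre the shape Prf Z makes the rank decrease also from a proposition to its components. We can therefore use Tait's method by recursion on the rank. See A.7. ∎

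**Lemma 6.2.** *A normal type that is equal to a product is itself a product.*

*Proof.* Call a normal term *neutral* if it is not a proof, and is a variable, an application, a projection, or an instance of rec or J. We show by induction that its value is related to some ↑v, where v is an atom or begins with one of these eliminators.

This is clear for a variable. For J the endpoints are not equal, so the comparison fails by Theorem 5.8. In the other cases the principal argument is normal and is not a proof. It is not the matching introduction form, since there is no redex. It is no other introduction form or type former, by Corollary 5.9(1). So it is neutral, and the claim follows from Definitions 4.4 and 4.8.

Hence nbe of a neutral type does not begin with Π. Any other normal type begins with a type former, and Corollary 5.9(1) applies. ∎

## 7. Type-checking algorithm

The algorithm infers a type for a bare term in a well-formed context. Along the way it constructs annotated versions of the term and its type, to which nbe can be applied. To *compare* two types is to check that they have the same sort and the same nbe.

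**Definition 7.1 (Type inference).**

- For a variable, return its declared type.
- For Π(x:A).B, infer the types of A and B, and check that nbe turns them into sorts. Return the sort of the product.
- For λ(x:A).t, check in the same way that A is a type. Infer B for t, and return Π(x:A).B.
- For t u, infer the type of t and reduce it to normal form. Fail unless the result is some Π(x:A).B. Infer the type of u, compare it with A, and return B[u].
- For o(t⃗), infer the types of the arguments from left to right, and compare them with the instances of Θₒ. Return Aₒ[t⃗].

Contexts and declarations are checked entry by entry. To check t against A, check that A is a type and compare it with the type inferred for t.

**Theorem 7.2.** *The algorithm terminates, and it accepts exactly the derivable typing judgements.*

*Proof.* By induction on the term. Recursive calls concern subterms. Reduction and nbe are applied only to expressions already known to be well-typed. They terminate by Theorem 6.1 and Corollary 4.11, and redexes are recognised by Theorem 5.8. Each successful step is a typing rule combined with conversion, so the algorithm is sound.

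Conversely, suppose the term is well-typed. By inversion, so are its immediate subterms. The types inferred for them are equal to those in the given derivation, by Corollary 5.10. Hence all comparisons succeed. The test for a product succeeds by Lemma 6.2, with the right domain and codomain by Corollary 5.9(1). ∎

Theorems 5.8, 6.1 and 7.2 together prove the Main Theorem.

## 8. Conclusion

Werner's rule is compatible with decidable type-checking, even for impredicative propositions and in inconsistent contexts. The divergence found by Abel and Coquand requires both impredicativity and reduction inside proofs.

The argument separates two tasks. Totality of the evaluator comes from the cast, which needs no information about the endpoints. Correctness of the comparison comes from a predicate that respects conversion, and its proof never mentions the cast.

### 8.1. Related and Further Work

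Carneiro et al. [7] obtain inversion principles without normalisation, by a method that also covers non-terminating theories. Our Corollary 5.9 comes instead from a decision procedure.

The calculus λ^Imp follows the design of Lean, but it is not the whole of Lean's theory. We have not treated level variables, nested families, or computing eliminators into types for propositions other than equality. Nor have we treated the cumulativity of Rocq. Our theorems concern judgemental equality, and make no claim about the algorithms in existing kernels.

## Appendix A. Proofs

### A.1. Proof of Lemma 4.2

Allow R to choose any atom not occurring in φ. Permutations of atoms then map runs to runs. The first claim follows by induction on runs: the chosen atom is bound in the result of R, and evaluation uses skeletons only to compare them.

Next we show, by induction on the length of a terminating run, that every run on the same input terminates with the same result. The only choice is in R φ. Suppose the given run chooses x and another chooses y. The transposition of x and y fixes φ. So it turns the run of R(φ·x) into a run of R(φ·y) of the same length, to which the induction hypothesis applies. By the first claim, the two results differ only in the name of the bound atom. ∎

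### A.2. Proof of Lemma 4.5

The cases Base, Prf and Sort are immediate.

*Fun(σ,X,F).* For (1), let d = d′ ∈ [X]. Their reifications are related by (2) at X. Hence so are the two application codes, and we use (1) at F·d. For (2), let x be an atom. Its reflections are related by (1) at X. The two functions map them to related values, and we use (2) at F·↑[X]x.

*Sum(σ,X,F).* Use the induction hypothesis at X for the first components. They are related, so we may use it at F·a for the second.

*Ind(σ,X,F).* Part (1) holds by definition. Part (2) is a side induction on d = d′, and is immediate for Ne. For Con(a,f), use (2) at X for a. For each atom x, the reflections of x at F·a are related by (1). The side induction hypothesis applies to their images under f and f′. ∎

### A.3. Proof of Lemma 4.7

Related shapes have the same tag and name the same sort or family. So both casts use the same clause. The identity clauses are immediate. For the last clause, (1) follows from Lemma 4.5(1). If X and Y are related, that clause arises only for Prf, where (2) is trivial.

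In the remaining cases we use the notation of Definition 4.6.

*Functions.* Let f = f′ be the given values, and let e = e′ ∈ [Y]. By the induction hypothesis, the backward casts d and d′ of e and e′ are related in [X]. Hence f·d = f′·d′ ∈ [F·d], and the hypothesis for F·d and G·e gives (1).

If the two function shapes are related, then d = e′ ∈ [X] by (2). So F·d = G·e ∈ 𝒮 and f·d = f′·e′. By (2) again, the result is related to f′·e′.

*Pairs.* The hypothesis for X and Y relates the first components. The hypothesis for F·a and G·a₁ relates the second. If the two shapes are related, then a₁ = a ∈ [X], so F·a = G·a₁ ∈ 𝒮 and (2) applies.

*Families.* We use a side induction on the derivation in [Z]. The case Ne is immediate. For Con(a,f), treat a₁ as for pairs. Let e = e′ ∈ [G·a₁]. Their backward casts d and d′ are related in [F·a]. So f·d = f′·d′ is a premise of the derivation, and the side hypothesis gives (1).

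If Z and W are related, then d = e′. We apply the side hypothesis to the premise f·d = f′·e′ and obtain (2). ∎

### A.4. Proof of Theorem 4.9

*Proofs.* Suppose the conclusion concerns proofs. Both sides evaluate to ⋆, and the type has a shape Prf Z by the presupposition. This covers proof irrelevance and every rule that introduces or equates proofs. From now on the terms concerned are not proofs.

*Structural rules.* Symmetry, transitivity and conversion hold because the relations are PERs and related shapes have the same PER. The rules for variables and substitutions follow by composing the induction hypotheses. In each law of the substitution calculus, the two sides have the same value on every environment in [Γ].

*Products.* By Lemma 4.5(1), an atom reflects to related elements of the domain. Validity of A and B therefore gives σ = σ′ ∈ 𝒩. For a proposition of λ^Imp nothing more is needed, whatever the level of A. In all other cases the domain and codomain shapes lie in 𝒮ₙ, where n is the level of the product, and Definition 4.3(4) applies.

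Abstraction, application, β and η follow from the definition of [Fun(σ,X,F)]. When a substitution is propagated under Π or λ, the two sides yield closures with the same results on all arguments in the domain. So the same reasoning relates them. Propagation into an application does not change the value.

*Constants other than rec and J.* Related arguments have related lists ↓θ, by Lemma 4.5(2). This gives the codes of the type formers. Their shapes are related by the hypotheses on the arguments and on Arg and Pos. The level conditions place these shapes in the required 𝒮ₙ. The rules for pairs, projections and constructors follow directly from Definition 4.3.

*Recursion.* Fix related π, C and b. The shape Z of D(π,i) does not depend on i. We show by induction on z = z′ ∈ [Z] that the results are related for all related i and i′. For Ne, use Lemma 4.5.

For Con(a,f), validity of in and the side hypothesis show that the closures h and h′ are related at the type of the last argument of b. Hence b·a·f·h and its counterpart are related at sh(C·⟦out⟧(π,a)·z). Now apply Lemma 4.7(1).

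In the computation rule, i is the value of out. So the cast disappears by Lemma 4.7(2). Moreover h agrees pointwise with the value of the abstraction on the right-hand side. ∎

### A.5. Proof of Lemma 5.4

For propositions both claims are immediate. Otherwise we may replace A by its presentation. In cases 3–5, the arguments of this presentation, apart from the index, are related by ▷ to the annotation σ of sh A. This holds because nbe(A) is read back from the same σ.

*Cases 1 and 2.* Part (1) holds by definition. In (2), the reification of val t is related to v, so t is faithful. In case 2, t is moreover a proposition or has shape Base. So it is a reducible type.

*Case 3.* For (2), let u be reducible in an extension. By (1) at A₁ we have u ▷ ↓(val u). Hence t u ▷ app(σ, v, ↓(val u)). The value of t u is related to the reflection of this code, and we use (2) at B[u].

For (1), the variable x of Γ, x:A₁ is reducible by (2) at A₁. So t x is reducible, and it is faithful by (1) at B. By Lemma 4.2, x occurs neither in val t nor in sh A, so read-back may use it. Since t = λx. t x, the term t is faithful.

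*Case 4.* For (2), the first projection is related by ▷ to fst(σ,v) and evaluates to its reflection. So it is reducible. The type of the second projection is then reducible, and the same argument applies. For (1), both projections are faithful, and t is equal to their pair.

*Case 5.* For (2), val t is Ne v′ with v′ = v ∈ 𝒩, so clause (ne) applies. For (1), we use a side induction on M. Clause (ne) includes faithfulness.

In clause (con), a is faithful by (1) at Arg. A fresh y : Pos[a] is reducible by (2). So f y is faithful by the side hypothesis. Since t = con(p⃗, a, λy. f y), the last clause of ⊑ gives a presentation of t. ∎

### A.6. Proof of Theorem 5.6

A sort is its own presentation, so it is a reducible type. In every other case Aδ is reducible by the induction hypothesis for the presupposition. This settles the case where t is a proof. Variables, substitutions and conversion are immediate.

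*Products, abstraction and application.* Let A and x.B be the annotations. For reducible u in an extension, the substitution (δ,u) is reducible. So the instantiated annotations form a reducible family. All three rules follow from Lemma 5.5, using β for abstraction.

For a constant, δ is a reducible list of arguments.

*Eq, Σ and D.* By (∗∗) the type is faithful, and it has a presentation whose arguments are equal to the given ones. This suffices for propositions. For Σ the required family is reducible by Lemma 5.5, applied to B : A → s′. For D it is reducible by the induction hypotheses for Arg and Pos.

*Pairs and projections.* Use case 4 of Definition 5.3 and β.

*Constructors.* Let p⃗ and a be reducible. By the hypotheses for the declaration, out[a] is reducible, and so is in[a,u] for every reducible u. By the case for D, the types D(p⃗,out[a]) and D(p⃗,in[a,u]) are reducible, and their reducible terms are given by M. By Lemma 5.5, f is therefore reducible exactly when it satisfies the condition in (con). Hence con(p⃗,a,f) is reducible.

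*Recursion.* Fix reducible p⃗, C and b, and write r(j,t) for rec(p⃗,C,b,j,t). By Lemma 5.5, C j t is a reducible type whenever j and t are reducible. Together with the constructor case, this shows that the type of b is built from reducible families. So b maps reducible arguments to reducible results.

We show by induction on (Δ,j,t) ∈ M that r(j,t) is reducible whenever j is. In case (ne), its value is the reflection of rec(↓θ), and we use (∗∗) and Lemma 5.4(2). In case (con),

```
r(j,t) = b a f h,      where h = λy. r(in[a,y], f y).
```

The terms a and f are reducible, as above. For reducible u the index in[a,u] is reducible, so h u is reducible by the side hypothesis. Hence h is reducible by Lemma 5.5, and so is b a f h. ∎

### A.7. Proof of Theorem 6.1

We follow the pattern of [12]. Write SN for strongly normalising, and ν(t) for the length of the longest reduction of an SN term t.

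Define the *computable* terms of a type A by recursion on the rank of sh A. In λ^Imp, every proof is computable; it has no reducts. In all other cases, t : A is computable if it is SN and satisfies whichever of the following conditions applies.

- If A = Π(x:A₁).B, then t u is computable for every computable u : A₁ in every extension.
- If A = Σ(A₁,B), then whenever t reduces to a pair, both components are computable.
- If A = D(p⃗,i), then whenever t reduces to con(p⃗′,a,f), the term a is computable, and f u is computable for every computable u : Pos[a] in every extension.

The last condition is read inductively, for all indices and contexts at once. By Corollary 5.9(1), the definition is unambiguous and depends on A only up to equality. The component types have smaller rank by Definition 4.8.

Induction on the rank gives two properties.

**(C1)** Computable terms are SN, and they are closed under reduction and weakening. In a family, a reduct enters the inductive definition no later than the term itself.

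**(C2)** If t is not an abstraction, pair or constructor, and all its one-step reducts are computable, then t is computable.

Only (C2) at a product needs an argument. The reducts of t u have the form t′ u or t u′. So we conclude by induction on ν(u), using (C2) at B[u]. In particular, variables are computable.

**(C3)** If A is SN and t[u] is computable for all computable u : A in all extensions, then λ(x:A).t is computable.

Taking u = x shows that t is SN. By (C1), every reduct of t satisfies the same hypothesis as t. So (λ(x:A).t) u is computable by (C2) and induction on ν(A) + ν(t) + ν(u).

We now show that tδ is computable for every computable substitution δ. We use induction on the list of declarations, and within it induction on t. Proofs of λ^Imp need no argument.

Variables and applications are immediate, and abstractions follow from (C3). A type former has SN arguments; for the codomain of Π, extend δ by a variable. So it is SN, which suffices at a sort. Pairs and constructors are computable by (C1).

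For an eliminator constant with computable arguments, we use (C2) and induction on the sum of their ν. It remains to consider a contraction at the root.

- A projection yields a computable component, by definition.
- J yields its computable argument c. The side condition a = b makes the type of c equal to the type of the redex.
- For rec, we add an outer induction on the stage at which the last argument enters the inductive definition. For the argument con(p⃗′,a,f), the contractum is

  ```
  b a f (λ(y:Pos[a]). rec(p⃗, C, b, in[a,y], f y)).
  ```

  The term a is computable by definition. So is f, because it is SN and maps computable terms to computable terms. The terms Pos[a] and in[a,u], for computable u, are computable by the induction on declarations. Each f u enters at an earlier stage, so the recursive calls are computable. By (C3) the abstraction is computable, and hence so is the contractum.

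Taking the identity substitution for δ, every well-typed term is computable, and therefore strongly normalising. ∎
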